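\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\Ac{{\mathcal A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Kc{{\mathcal K}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Sc{{\mathcal S}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\rank{\operatorname{rank}}
\newcommand\im{\operatorname{Im}}
\newcommand\la{\lambda}
\newcommand\eps{\epsilon}
\newcommand\Rt{\widetilde R}

\begin{document}

\title{Principal functions for almost commuting contractions}
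\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Helton--Howe trace formula for an arbitrary pair of contractions with trace class commutator.
The representing measure can be taken to have an integrable density on the two--torus, whose norm is at most a universal multiple of the trace norm of the commutator.
The density can be taken bounded when the commutator has finite rank.
We also show that every integrable function occurs, and that for Dixmier traces the formula holds with a measure that can be a point mass.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the trace formula of Helton and Howe, together with the principal function of Carey and Pincus, from self--adjoint and unitary operators to arbitrary contractions.
Two operators are called almost commuting if their commutator belongs to the trace class $\Sc_1$.
For almost commuting self--adjoint $A$ and $B$, Helton and Howe \cite{HH} showed that the trace of $[p(A,B),q(A,B)]$ is the integral of the Jacobian of $(p,q)$ against a measure on the plane.
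Carey and Pincus \cite{CP} proved that this measure is absolutely continuous, its density being the principal function that originates in \cite{Pincus}, and they also treated pairs of unitaries.
Larger classes of functions were admitted in \cite{Peller,AP16}, and a proof based on Krein's spectral shift function is given in \cite{CS}.

For Krein's formula \cite{Krein}, the passage to contractions has a long history.
It starts with \cite{Langer} and includes the existence of spectral shift measures \cite{DS} and of integrable spectral shift functions \cite{MNP}.
In two variables, Aleksandrov and Peller \cite{AP26} recently studied functions of almost commuting unitaries and contractions and gave an extension of the Carey--Pincus formula.
As far as we know, it has remained open whether a general pair of almost commuting contractions has a principal function, or even a representing measure.
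We show that it does.

Let $T$ and $R$ be contractions with $[T,R]\in\Sc_1$.
Nothing is assumed about $[T^*,R]$, $[T^*,T]$ or $[R^*,R]$.
We prove that there is a function $\eta\in L^1(\T^2)$ such that
\begin{equation}\label{tf}
\Tr\big[p(T,R),q(T,R)\big]=\int_{\T^2}\left(\frac{\partial p}{\partial z}\frac{\partial q}{\partial w}-\frac{\partial p}{\partial w}\frac{\partial q}{\partial z}\right)\eta\,dm_2
\end{equation}
for all polynomials $p,q\in\mathbb C[z,w]$, where $m_2$ is normalized Haar measure (see Theorem~\ref{mt}).
We call any such $\eta$ a principal function of $(T,R)$.
It is not unique, since \eqref{tf} involves only one quadrant of its Fourier coefficients.
It can be chosen to satisfy
\begin{equation}\label{bound}
\|\eta\|_{L^1}\le34\,\|[T,R]\|_1,
\end{equation}
and, when the commutator has finite rank, it can instead be chosen to satisfy $\|\eta\|_{L^\infty}\le52\pi\rank[T,R]$.
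After rescaling, this applies to any two almost commuting bounded operators.
A formula like \eqref{tf} on a torus of larger radius follows from Cauchy's formula, but with a bound that blows up as the radius decreases to $1$.

Conversely, every $\eta\in L^1(\T^2)$ is a principal function of a pair of contractions (see Theorem~\ref{conv}).
Thus we obtain a complete description of the bilinear forms on the left of \eqref{tf}.
We also obtain an exponential representation for the determinant of the multiplicative commutator of $T-z$ and $R-w$ (see Proposition~\ref{det}).
For Dixmier traces, \eqref{tf} holds with a measure in place of $\eta\,dm_2$, and this measure can be a point mass (see Proposition~\ref{dix}).

We follow the strategy by which Dykema and Skripka \cite{DS} obtained spectral shift measures for contractions.
One does not look for a formula for the measure.
One bounds the trace functional by a supremum norm, with the help of unitary dilations, and then applies the Hahn--Banach and Riesz theorems.
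Their first order estimate is used here in each fiber of a dilation, and a variant of their second order Cauchy--Schwarz estimate controls an error term.
The new difficulty is that the commutant lifting theorem does not apply to almost commuting operators.
The way around it is described at the start of Section~\ref{sec3}.

Section~\ref{sec2} collects preliminaries on traces of commutators, functionals on polynomials, bilateral shifts and dilations.
The formula \eqref{tf} is proved in Section~\ref{sec3}.
Section~\ref{sec4} contains the converse and the results on determinants and Dixmier traces.

\section{Preliminaries}\label{sec2}

All Hilbert spaces are separable.
We write $\Sc_2$ for the Hilbert--Schmidt class, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the norms of $\Sc_1$ and $\Sc_2$, and $m$ for normalized Haar measure on $\T$.
For $G\in\Sc_1$ with singular numbers $s_1(G)\ge s_2(G)\ge\cdots$ and an integer $k\ge0$, put
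\[
\sigma_k(G)=\sum_{j>k}s_j(G)=\min\{\|G-G'\|_1:\rank G'\le k\}.
\]
Then $\sigma_{k+l}(G_1+G_2)\le\sigma_k(G_1)+\sigma_l(G_2)$ and $\sigma_k(XGY)\le\|X\|\,\|Y\|\,\sigma_k(G)$.

\subsection{On traces of commutators}

Let $\Pc=\mathbb C[z,w]$ and $\{p,q\}=\partial_zp\,\partial_wq-\partial_wp\,\partial_zq$.
The operator $p(T,R)$ is defined by sending $z^jw^n$ to $T^jR^n$.
The next lemma is the algebraic part of the Helton--Howe theorem \cite{HH}.
We recall its proof, which makes no use of adjoints.

\begin{lemma}\label{alg}
Let $\tau$ be a trace on an ideal $\Ic$ of $B(\Hc)$ and suppose $[T,R]\in\Ic$.
There is a unique linear functional $\ell$ on $\Pc$ such that $\tau[p(T,R),q(T,R)]=\ell(\{p,q\})$ for all $p,q\in\Pc$.
It satisfies
\begin{equation}\label{ell}
\ell\big(\partial_w(z^jw^n)\big)=\tau\big(T^j[T,R^n]\big),\qquad(j,n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Put $b(p,q)=\tau[p(T,R),q(T,R)]$.
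The calculus is multiplicative modulo $\Ic$, so the identity $[X,YZ]=[XY,Z]+[ZX,Y]$ gives $b(p,q_1q_2)=b(pq_1,q_2)+b(pq_2,q_1)$.
By induction, $b(p,q)=\Lambda(p\,dq)$, where $\Lambda(f\,dz+g\,dw)=b(f,z)+b(g,w)$.
We have $\Lambda(dq)=b(1,q)=0$.
Closed polynomial forms are exact, so $\Lambda(\alpha)$ depends only on $d\alpha$, and every polynomial $2$--form is some $d\alpha$.
This defines $\ell$ uniquely.
Taking $p=z$ and $q=z^jw^n$ gives \eqref{ell}.
\end{proof}

When $\tau=\Tr$, we denote this functional by $\ell_{T,R}$.

\subsection{On functionals with integrable densities}

We give $\Pc$ the norm of $L^\infty(\T^2)$.
For $\eta\in L^1(\T^2)$ put $\ell_\eta(h)=\int h\eta\,dm_2$, and let $\Ac\subset\Pc^*$ be the space of all such functionals.
For $\ell\in\Pc^*$ and $0<r<1$, let $\ell^{(r)}(h)=\ell\big(h(rz,rw)\big)$.

\begin{lemma}\label{ac}
The space $\Ac$ is closed in $\Pc^*$.
For $\ell\in\Ac$ we have $\ell^{(r)}\to\ell$ in norm as $r\to1$, and $\|\ell\|=\inf\{\|\eta\|_{L^1}:\ell_\eta=\ell\}$.
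\end{lemma}

\begin{proof}
Any $\ell\in\Pc^*$ is represented by a measure of total variation $\|\ell\|$.
Then $\ell^{(r)}$ is represented by a Poisson integral of this measure, which has $L^1$--norm at most $\|\ell\|$.
Poisson integrals of integrable functions converge in $L^1$.
Hence $\ell^{(r)}\to\ell$ for $\ell$ in $\Ac$, and so also for $\ell$ in the closure of $\Ac$.
Given $\ell$ in this closure and $\delta>0$, put $\ell_0=\ell$ and $\ell_{n+1}=\ell_n-\ell_n^{(r_n)}$, choosing $r_n$ so that $\|\ell_{n+1}\|\le2^{-n-1}\delta$.
Then $\ell=\sum_n\ell_n^{(r_n)}$ has a density of norm at most $\|\ell\|+\delta$.
\end{proof}

\subsection{On bilateral shifts}\label{shifts}

Let $U$ be a unitary on $\Kc$.
A closed subspace $\Mc$ is \emph{outgoing} for $U$ if $U\Mc\subset\Mc$, $\bigcap_nU^n\Mc=\{0\}$ and $\bigcup_nU^{-n}\Mc$ is dense.
In this case we can identify $\Kc$ with $L^2(\T,\Ec)$ so that $U$ is multiplication by $\zeta$ and $\Mc=H^2(\Ec)$.
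An operator $Z$ commuting with $U$ is multiplication by a bounded function $Z(\zeta)$, which is analytic if $Z\Mc\subset\Mc$.
Two identifications in which $U$ is multiplication by $\zeta$ differ by a unitary--valued function.
Thus $\Tr Z(\zeta)$ and $\sigma_k(Z(\zeta))$ do not depend on the choice.

If $Z_1$ and $Z_2$ commute with $U$ and $Z_1-Z_2\in L^1(\T,\Sc_1)$, then for $f\in\Pc$ we set
\[
\Delta_U(f;Z_1,Z_2)=\int_\T\zeta\,\Tr\big(f(\zeta,Z_1(\zeta))-f(\zeta,Z_2(\zeta))\big)\,dm(\zeta).
\]
Writing $\bar f$ for the polynomial with conjugated coefficients, we have
\begin{equation}\label{conj}
\overline{\Delta_U(f;Z_1,Z_2)}=\Delta_{U^*}(\bar f;Z_1^*,Z_2^*).
\end{equation}

A Hilbert--Schmidt operator $u:\Cc\to\Kc$ corresponds to a function $u(\zeta)\in\Sc_2(\Cc,\Ec)$, with $(u\xi)(\zeta)=u(\zeta)\xi$ and $\int\|u(\zeta)\|_2^2\,dm=\|u\|_2^2$.
For $G=uv^*\in\Sc_1(\Kc)$, with $u$ and $v$ Hilbert--Schmidt, put $G^\sharp(\zeta)=u(\zeta)v(\zeta)^*$.
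The vectors $v^*U^{-j}x$ are the Fourier coefficients of $v(\zeta)^*x(\zeta)$.
So, by Parseval's identity,
\begin{equation}\label{sharp}
\sum_{j\in\Z}\langle U^jGU^{-j}x,y\rangle=\int_\T\langle G^\sharp x,y\rangle\,dm
\end{equation}
for bounded functions $x$ and $y$, and the series converges absolutely.
In particular, $G^\sharp$ depends only on $G$, and does so linearly.
We have
\begin{equation}\label{sharp2}
\int_\T\zeta^j\Tr G^\sharp\,dm=\Tr(U^jG),\qquad\int_\T\sigma_k(G^\sharp)\,dm\le\sigma_k(G).
\end{equation}
The inequality holds because $\rank G^\sharp(\zeta)\le\rank G$ and $\int\|G^\sharp\|_1\,dm\le\|G\|_1$.

Suppose that $u(\cdot)$ and $v(\cdot)$ are bounded in operator norm.
For $J\subset\Z$ we have $\sum_{j\in J}U^jGU^{-j}=M_uP_JM_v^*$.
Here $M_u$ and $M_v$ are multiplication operators and $P_J$ projects $L^2(\T,\Cc)$ onto the frequencies in $J$.
Hence all these sums converge strongly and are uniformly bounded, and the sum over $\Z$ is $G^\sharp$.

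\subsection{Dilation theory}\label{dil}

Let $T\in B(\Hc)$ with $\|T\|<1$, and let $U$ be its minimal unitary dilation on $\Kc=\Dc_-\oplus\Hc\oplus\Dc_+$ (see \cite[Chapters I and II]{SNF}).
The subspaces $\Dc_+$ and $\Kc_+=\Hc\oplus\Dc_+$ are invariant for $U$, while $\Dc_-$ and $\Kc_-=\Dc_-\oplus\Hc$ are invariant for $U^*$.
Since $T^n\to0$ and $T^{*n}\to0$, the subspace $\Kc_+$ is outgoing for $U$ and $\Kc_-$ is outgoing for $U^*$.
Let $P$ be the projection onto $\Hc$.
Then $PUx=TPx$ for $x\in\Kc_+$ and $PU^*y=T^*Py$ for $y\in\Kc_-$.
The entries of the matrix $(PU^{i-j}P)_{i,j\in\Z}$ have norms at most $\|T\|^{|i-j|}$, so
\begin{equation}\label{bessel}
\sum_{j\in\Z}\|PU^jx\|^2\le\frac{1+\|T\|}{1-\|T\|}\,\|x\|^2,\qquad(x\in\Kc).
\end{equation}
Consequently, $u(\cdot)$ is bounded whenever $u$ is Hilbert--Schmidt with range in $\Hc$.

We will use Parrott's theorem \cite{Parrott} in the following form.
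Let $\mathcal X_0\subset\mathcal X$ and $\mathcal Y_0\subset\mathcal Y$ be closed subspaces of Hilbert spaces.
If two sesquilinear forms of norm at most $1$, defined on $\mathcal X_0\times\mathcal Y$ and on $\mathcal X\times\mathcal Y_0$, agree on $\mathcal X_0\times\mathcal Y_0$, then they have a common extension to $\mathcal X\times\mathcal Y$ of norm at most $1$.

\section{Existence of principal functions}\label{sec3}

We first recall how one can argue when $T$ is unitary.
On the absolutely continuous subspace of $T$, the operators $T^nRT^{-n}$ have limits as $n\to\pm\infty$.
These are the symbols of Carey and Pincus.
They are contractions that commute with $T$, and their fibers differ by trace class operators.
One applies Krein's formula in each fiber and integrates.

When $T$ is only a contraction, we must first lift $R$ to the dilation space of $T$.
The lifting we construct is contractive only with respect to certain weighted norms.
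Its symbols $\Psi_\pm$ need not be contractions, so a polynomial in $\Psi_\pm(\zeta)$ cannot be estimated by its supremum over the disc.
However, each symbol is analytic in a suitable spectral representation.
Up to an analytic trace class term, it is the sum of a contractive analytic function and an analytic Hilbert--Schmidt term dominated by the defect of that function.
Analyticity removes the first order contribution of the latter term.
The domination lets us estimate its second order contribution without losing a derivative.

Throughout this section we assume the following.

\begin{hyp}\label{hyp}
$T$ and $R$ are contractions on $\Hc$, and $F=TR-RT$ belongs to $\Sc_1$.
\end{hyp}

\begin{thm}\label{mt}
Assume Hypotheses~\ref{hyp}.
For every integer $k\ge0$ there is a function $\eta=\eta'+\eta''$ on $\T^2$ such that \eqref{tf} holds for all $p,q\in\Pc$ and
\[
\|\eta'\|_{L^\infty}\le52\pi k,\qquad\|\eta''\|_{L^1}\le34\,\sigma_k(F).
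\]
In particular, $k=0$ gives \eqref{bound}, and $k=\rank F$ gives a bounded principal function when $F$ has finite rank.
\end{thm}

The theorem will follow by duality from this estimate.

\begin{thm}\label{est}
Assume Hypotheses~\ref{hyp}.
For all $h\in\Pc$ and $k\ge0$,
\[
|\ell_{T,R}(h)|\le52\pi k\,\|h\|_{L^1(\T^2)}+33\,\sigma_k(F)\,\|h\|_{L^\infty(\T^2)}.
\]
\end{thm}

We need four lemmas.
In the first, the case $k=0$ is the first order estimate behind \cite[Theorem 3.4]{DS}, and the finite rank case is Krein's bound on the argument of a perturbation determinant.

\begin{lemma}\label{first}
Let $X_0$ and $X_1$ be contractions with $X_1-X_0\in\Sc_1$, and let $f$ be a polynomial in one variable.
Then, for every $k\ge0$,
\[
\big|\Tr\big(f(X_1)-f(X_0)\big)\big|\le4\pi k\,\|f'\|_{L^1(\T)}+\sigma_k(X_1-X_0)\,\|f'\|_{L^\infty(\T)}.
\]
\end{lemma}

\begin{proof}
Put $V=X_1-X_0$ and $X_s=X_0+sV$ for $s\in[0,1]$.
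Then
\[
\Tr\big(f(X_1)-f(X_0)\big)=\int_0^1\Tr\big(f'(X_s)V\big)\,ds,
\]
and von Neumann's inequality gives the bound $\|V\|_1\|f'\|_{L^\infty}$.

Suppose next that $\rank V\le k$.
For $|z|<1$, let
\[
g(z)=\sum_{n\ge1}\frac{z^n}n\Tr(X_1^n-X_0^n)=\int_0^1\Tr\big(zV(1-zX_s)^{-1}\big)\,ds.
\]
Put $M=zV(1-zX_0)^{-1}$.
The operator $1-sM=(1-zX_s)(1-zX_0)^{-1}$ is invertible for $s\in[0,1]$.
So the nonzero eigenvalues $\la_j$ of $M$, of which there are at most $k$, lie outside $[1,\infty)$.
The integrand above is $\Tr\big(M(1-sM)^{-1}\big)$, whence $g(z)=-\sum_j\log(1-\la_j)$ with the principal branch.
Thus $|\im g|\le\pi k$.
Comparing Fourier coefficients gives
\[
\Tr\big(f(X_1)-f(X_0)\big)=\lim_{r\to1}2i\int_\T\bar\omega f'(\bar\omega)\im g(r\omega)\,dm(\omega),
\]
and we obtain the bound $2\pi k\|f'\|_{L^1}$.

In general, choose a projection $\Pi$ of corank at most $k$ with $\|V\Pi\|_1=\sigma_k(V)$.
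Pass from $X_0$ to $X_1$ through the contractions $X_0\Pi$ and $X_1\Pi$.
The first and last steps have rank at most $k$, and the middle one has trace norm $\sigma_k(V)$.
\end{proof}

The next lemma is a second order estimate in the spirit of \cite[Section 5]{DS}.
It involves $f'$ rather than $f''$ because the perturbation is smooth in the sense of Kato \cite{Kato}.
We write $Df(\Phi)[E]=\frac d{dt}\big|_{t=0}f(\Phi+tE)$.

\begin{lemma}\label{second}
Let $\Phi\in B(\Ec)$ and $L:\Ec\to\Cc$ satisfy $\Phi^*\Phi+L^*L\le1$, and let $c\in\Sc_2(\Cc,\Ec)$.
There is a contraction $X$, depending continuously on $(\Phi,L,c)$, such that $\|X-\Phi-cL\|_1\le\frac12\|c\|_2^2$ and
\[
\big|\Tr\big(f(X)-f(\Phi)-Df(\Phi)[cL]\big)\big|\le\|c\|_2^2\,\|f'\|_{L^\infty(\T)}
\]
for every polynomial $f$ in one variable.
\end{lemma}

\begin{proof}
Define
\[
\begin{pmatrix}\Phi_s\\L_s\end{pmatrix}=\exp\left(s\begin{pmatrix}0&c\\-c^*&0\end{pmatrix}\right)\begin{pmatrix}\Phi\\L\end{pmatrix},\qquad X=\Phi_1.
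\]
The exponential is unitary, so $\Phi_s^*\Phi_s+L_s^*L_s\le1$.
We have $\Phi_s'=cL_s$ and $\Phi_s''=-cc^*\Phi_s$, and Taylor's formula gives the first assertion.

The function $s\mapsto\frac{d^2}{ds^2}f(\Phi_s)$ is continuous in $\Sc_1$.
Write $f'(w)=\sum_nh_nw^n$ and $\mu_j=L_s\Phi_s^jc$.
By cyclicity of the trace,
\[
\Tr\frac{d^2}{ds^2}f(\Phi_s)=-\Tr\big(f'(\Phi_s)cc^*\Phi_s\big)+\sum_{i,j\ge0}h_{i+j+1}\Tr(\mu_i\mu_j).
\]
By von Neumann's inequality, the first term has modulus at most $\|c\|_2^2\|f'\|_{L^\infty}$.
Since $L_s^*L_s\le1-\Phi_s^*\Phi_s$, a telescoping sum gives $\sum_j\|\mu_j\|_2^2\le\|c\|_2^2$.
With $\mu(\omega)=\sum_j\mu_j\omega^j$, the second term equals
\[
\int_\T\omega f'(\bar\omega)\Tr\big(\mu(\omega)^2\big)\,dm(\omega).
\]
By the Cauchy--Schwarz inequality, it obeys the same bound as the first.
Integrating against $(1-s)\,ds$ over $[0,1]$ finishes the proof.
\end{proof}

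We turn to the lifting.
The construction adapts Parrott's proof of the commutant lifting theorem \cite{Parrott}; weighted liftings for exactly intertwined operators appear in \cite{TV}.
Here the weights grow by one term at each step, which is just enough to absorb the commutator.
From the polar decomposition, write $F=uv^*$ with $u,v\in\Sc_2(\Hc)$, $uu^*=|F^*|$ and $vv^*=|F|$.
We regard $u$ and $v$ as maps into $\Kc$, so that $F=PFP$.

\begin{lemma}\label{lift}
Assume Hypotheses~\ref{hyp} and $\|T\|<1$, and use the notation of Subsection~\ref{dil}.
There are operators $\Psi_\pm\in B(\Kc)$ commuting with $U$ and having the following properties.
\begin{enumerate}[(i)]
\item $\Psi_+\Kc_+\subset\Kc_+$, $\Psi_-^*\Kc_-\subset\Kc_-$ and $\Psi_+-\Psi_-=U^{-1}F^\sharp$.
\item $\ell_{T,R}(\partial_wf)=\Delta_U(f;\Psi_+,\Psi_-)$ for all $f\in\Pc$.
\item For $x,y\in\Kc_+$,
\[
|\langle\Psi_+x,y\rangle|^2\le\Big(\|x\|^2+2\sum_{j\ge1}\|v^*U^{-j}x\|^2\Big)\Big(\|y\|^2+2\sum_{j\ge0}\|u^*U^{-j}y\|^2\Big).
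\]
\item For $x,y\in\Kc_-$,
\[
|\langle\Psi_-x,y\rangle|^2\le\Big(\|x\|^2+2\sum_{j\ge0}\|v^*U^jx\|^2\Big)\Big(\|y\|^2+2\sum_{j\ge1}\|u^*U^jy\|^2\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le N\le\infty$, define Hilbert norms on $\Kc$ by
\[
p_N(x)^2=\|x\|^2+\sum_{0\le j<N}\|v^*U^jx\|^2,\qquad q_N(y)^2=\|y\|^2+\sum_{0\le j<N}\|u^*U^{j+1}y\|^2.
\]
They are equivalent to the original norm by \eqref{bessel}.
We construct sesquilinear forms $\beta_N$ on $U^{-N}\Kc_+\times\Kc_-$, each extending the previous one, such that
\begin{gather}
|\beta_N(x,y)|\le p_N(x)q_N(y),\label{b1}\\
\beta_N(x,U^*y)=\beta_N(Ux,y)+\langle Fx,y\rangle.\label{b2}
\end{gather}
The form $\beta_0(x,y)=\langle RPx,Py\rangle$ has these properties.
Given $\beta_N$, define a form on $U^{-N-1}\Kc_+\times U^*\Kc_-$ by
\[
\gamma(x,U^*y)=\beta_N(Ux,y)+\langle v^*x,u^*y\rangle.
\]
By the Cauchy--Schwarz inequality,
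\begin{align*}
|\gamma(x,U^*y)|^2&\le\big(p_N(Ux)^2+\|v^*x\|^2\big)\big(q_N(y)^2+\|u^*y\|^2\big)\\
&=p_{N+1}(x)^2\,q_{N+1}(U^*y)^2.
\end{align*}
Thus both $\beta_N$ and $\gamma$ have norm at most $1$ with respect to $p_{N+1}$ and $q_{N+1}$.
By \eqref{b2}, they agree on $U^{-N}\Kc_+\times U^*\Kc_-$.
Parrott's theorem gives a common extension $\beta_{N+1}$ satisfying \eqref{b1}.
It satisfies \eqref{b2} by the definition of $\gamma$.

The forms $\beta_N$ determine a bounded operator $\Gamma:\Kc\to\Kc_-$ such that
\begin{equation}\label{gam}
|\langle\Gamma x,y\rangle|\le p_\infty(x)q_\infty(y),\qquad P_-U\Gamma-\Gamma U=F,\qquad\Gamma|_{\Kc_+}=RP|_{\Kc_+},
\end{equation}
where $y\in\Kc_-$ and $P_-$ is the projection onto $\Kc_-$.
Let
\[
\Sigma=\sum_{j\ge0}U^{-j-1}FU^j.
\]
By Subsection~\ref{shifts}, this series converges strongly.
We have $U\Sigma-\Sigma U=F$, and the ranges of $\Sigma$ and $U\Sigma$ lie in $\Kc_-$.
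Hence $\Gamma_0=\Gamma-\Sigma$ satisfies $P_-U\Gamma_0=\Gamma_0U$, that is, $\Gamma_0^*U^*y=U^*\Gamma_0^*y$ for $y\in\Kc_-$.
The formula $\Psi_-^*U^ny=U^n\Gamma_0^*y$, for $y\in\Kc_-$ and $n\ge0$, therefore defines a bounded operator $\Psi_-$ that commutes with $U$ and satisfies $P_-\Psi_-=\Gamma_0$.

Put $\Rt=\Psi_-+\Sigma$ and $\Psi_+=\Psi_-+U^{-1}F^\sharp$.
Then $P_-\Rt=\Gamma$ and $[U,\Rt]=F$, and in the strong topology
\begin{equation}\label{lim}
\Psi_\pm=\lim_{N\to\infty}U^{\pm N}\Rt U^{\mp N}.
\end{equation}
By the last equality in \eqref{gam}, $\Rt$ leaves $\Kc_+$ and $\Dc_+$ invariant, and its compression to $\Hc$ is $R$.
Now (i) follows from
\[
\Psi_+=\Rt+\sum_{j\ge0}U^jFU^{-j-1},\qquad\Psi_-^*=\Rt^*-\sum_{j\ge0}U^{-j}F^*U^{j+1}.
\]

For (ii), let $G_n=[U,\Rt^n]=\sum_{i=0}^{n-1}\Rt^iF\Rt^{n-1-i}$.
Compression to $\Hc$ is multiplicative on the algebra generated by $U$ and $\Rt$, and $F=PFP$.
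So
\[
\Tr(U^jG_n)=\sum_{i=0}^{n-1}\Tr\big(R^{n-1-i}T^jR^iF\big)=\Tr\big(T^j[T,R^n]\big),\qquad(j\ge0).
\]
On the other hand,
\[
U^N\Rt^nU^{-N}-U^{-N}\Rt^nU^N=\sum_{-N\le i<N}U^iG_nU^{-i-1}.
\]
By \eqref{lim} and \eqref{sharp}, we get $\Psi_+^n-\Psi_-^n=\bar\zeta G_n^\sharp$.
Together with \eqref{sharp2} and \eqref{ell}, this proves (ii) for $f=z^jw^n$, and so for all $f$.

For (iii), let $x\in\Kc_+$ and $y\in U^n\Kc_-$.
If $N\ge n\ge0$, then
\[
\big|\langle U^N\Rt U^{-N}x,y\rangle\big|=\big|\beta_N(U^{-N}x,U^{-N}y)\big|\le p_N(U^{-N}x)\,q_N(U^{-N}y).
\]
Letting $N\to\infty$ gives the inequality in (iii), even without the factors $2$.
Such vectors $y$ are dense in $\Kc$, so (iii) follows.
Finally, for $y\in\Kc_-$ we have
\[
\langle\Psi_-x,y\rangle=\langle\Gamma x,y\rangle-\sum_{j\ge0}\langle v^*U^jx,u^*U^{j+1}y\rangle,
\]
and (iv) follows from \eqref{gam} and the Cauchy--Schwarz inequality.
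\end{proof}

The last lemma allows us to replace each of the symbols by a contraction.
Its proof contains a version of Leech's factorization theorem \cite{Leech}, which we derive by the usual transfer function argument.

\begin{lemma}\label{end}
Let $\Mc$ be outgoing for a unitary $U$, and let $\Psi$ commute with $U$ and leave $\Mc$ invariant.
Let $A$ and $B$ be positive trace class operators with ranges in $\Mc$ such that $A^\sharp$ and $B^\sharp$ are bounded.
Put $\widehat A=\sum_{j\ge0}U^jAU^{-j}$, define $\widehat B$ likewise, and suppose that
\begin{equation}\label{wt}
|\langle\Psi x,y\rangle|^2\le\langle(1+\widehat A)x,x\rangle\,\langle(1+\widehat B)y,y\rangle,\qquad(x,y\in\Mc).
\end{equation}
Then $\phi=(1+B^\sharp)^{-1}\Psi(1+A^\sharp)^{-1}$ is a contraction and $\Psi-\phi\in L^1(\T,\Sc_1)$.
If $\sigma_k(A)\le\eps$ and $\sigma_k(B)\le\eps$, then for $f\in\Pc$ and $h=\partial_wf$,
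\[
|\Delta_U(f;\Psi,\phi)|\le24\pi k\,\|h\|_{L^1(\T^2)}+8\eps\,\|h\|_{L^\infty(\T^2)}.
\]
\end{lemma}

\begin{proof}
We have $\Psi-\phi\in L^1(\T,\Sc_1)$ because $\Psi$ is bounded and $A^\sharp,B^\sharp\in L^1(\T,\Sc_1)$.
Identify $\Mc$ with $H^2(\Ec)$.
Let $S=U|_\Mc$ and let $P_0=1-SS^*$ be the projection onto the constants.
The value of a function at a point $\la$ of the open disc will mean the value of its Poisson integral.

\medskip\noindent
{\em Step 1: a contraction that almost commutes with $S$.}
The operators $W_A=(1+\widehat A)^{-1}$ and $W_B=(1+\widehat B)^{-1}$ are reduced by $\Mc$.
By \eqref{wt}, $Y=W_B\Psi W_A|_\Mc$ is a contraction on $\Mc$.
On $\Mc$ we have $\widehat AS=AS+S\widehat A$, so $[S,W_A]=W_AASW_A$, and similarly for $B$.
Hence
\begin{equation}\label{G}
G:=[S,Y]=W_BBSY+YASW_A\in\Sc_1,\qquad\sigma_{2k}(G)\le2\eps.
\end{equation}
We extend $G$ by zero on $\Mc^\perp$.

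As $n\to\infty$, the operators $U^{-n}\widehat AU^n$ increase strongly to $A^\sharp$, and likewise for $B$.
Therefore $U^{-n}YU^nx\to\phi x$ for all $x\in\bigcup_jU^{-j}\Mc$, and $\phi$ is a contraction.
For a constant function $e\in\Ec$,
\[
U^{-n}YU^ne=Ye-\sum_{j=0}^{n-1}U^{-j-1}GU^je.
\]
Since $GU^je=0$ for $j<0$, we can let $n\to\infty$ and apply \eqref{sharp}.
This gives $Ye=\Psi_1e$, where
\[
\Psi_1=\phi+K,\qquad K(\zeta)=\bar\zeta\,G^\sharp(\zeta).
\]
Thus $\Psi_1$ is analytic.
As $\Psi-\Psi_1\in L^1(\T,\Sc_1)$, the function $\Psi-\Psi_1$ is analytic in the disc with values in $\Sc_1$.

\medskip\noindent
{\em Step 2: factorization of $\Psi_1$.}
Let $Q=1-YY^*\ge0$.
Then
\begin{gather*}
Q-SQS^*=P_0-YP_0Y^*+Z,\\
Z=SY(SY)^*-YS(YS)^*=G(SY)^*+YSG^*.
\end{gather*}
The operator $Z$ is self--adjoint, and $\sigma_{4k}(Z)\le4\eps$ by \eqref{G}.
So its positive part can be written as $c_0c_0^*+cc^*$.
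Here $c_0:\Cc_0\to\Mc$ with $\dim\Cc_0\le4k$, and $c:\Cc\to\Mc$ with $\|c\|_2^2\le4\eps$.
For $x\in\Mc$ we obtain
\[
\|Q^{1/2}x\|^2+\|P_0Y^*x\|^2\le\|Q^{1/2}S^*x\|^2+\|P_0x\|^2+\|c_0^*x\|^2+\|c^*x\|^2.
\]
Hence there is a contraction with
\[
\begin{pmatrix}\mathsf a&\mathsf b\\\mathsf c&\mathsf d\end{pmatrix}
\begin{pmatrix}Q^{1/2}S^*x\\P_0x\oplus c_0^*x\oplus c^*x\end{pmatrix}
=\begin{pmatrix}Q^{1/2}x\\P_0Y^*x\end{pmatrix},\qquad(x\in\Mc).
\]
Take $x=(1-\bar\la\zeta)^{-1}e$ with $|\la|<1$ and $e\in\Ec$.
Then $S^*x=\bar\la x$, $P_0x=e$, $c_0^*x=c_0(\la)^*e$, $c^*x=c(\la)^*e$ and $P_0Y^*x=\Psi_1(\la)^*e$.
Eliminating $Q^{1/2}x$, we find
\[
\Psi_1(\la)^*e=\big(\mathsf d+\bar\la\mathsf c(1-\bar\la\mathsf a)^{-1}\mathsf b\big)\big(e\oplus c_0(\la)^*e\oplus c(\la)^*e\big).
\]
The first factor on the right is the transfer function of a contraction, and so is contractive.
Its adjoint is a column of analytic functions $\Phi$, $L_0$, $L$ in the disc, and
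\begin{equation}\label{leech}
\Psi_1=\Phi+c_0L_0+cL,\qquad\Phi^*\Phi+L^*L\le1.
\end{equation}

\medskip\noindent
{\em Step 3: the estimate.}
Fix $r<1$.
In what follows, $\Psi$, $\phi$, $K$, $\Phi$, $c_0$, $c$, $L_0$ and $L$ are evaluated at $r\zeta$, and $f_\zeta=f(\zeta,\cdot)$.
Let $X$ be the contraction associated to $(\Phi,L,c)$ by Lemma~\ref{second}.
Write $f_\zeta(\Psi)-f_\zeta(\phi)=E_1-E_2+E_3$, where
\begin{align*}
E_1&=f_\zeta(\Psi)-f_\zeta(\Phi)-Df_\zeta(\Phi)[cL],\\
E_2&=f_\zeta(X)-f_\zeta(\Phi)-Df_\zeta(\Phi)[cL],\\
E_3&=f_\zeta(X)-f_\zeta(\phi).
\end{align*}

By Step 1 and \eqref{leech}, $\Psi-\Phi-cL$ is analytic with values in $\Sc_1$, while $cL$ is analytic with values in $\Sc_2$.
Expand $E_1$ in $\Phi$ and these two functions.
Every term contains either the factor $\Psi-\Phi-cL$ or two factors $cL$.
So $\Tr E_1$ extends analytically in $\zeta$ to a neighborhood of the closed disc, and $\int\zeta\Tr E_1\,dm=0$.

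Since $\int\|c(r\zeta)\|_2^2\,dm\le4\eps$, Lemma~\ref{second} gives $\int|\Tr E_2|\,dm\le4\eps\|h\|_{L^\infty}$.

Next, $X-\phi=(X-\Phi-cL)-c_0L_0+K$, and therefore
\[
\sigma_{6k}(X-\phi)\le\tfrac12\|c(r\zeta)\|_2^2+\sigma_{2k}\big(K(r\zeta)\big).
\]
As $r\to1$, we have $K(r\,\cdot)\to K$ in $L^1(\T,\Sc_1)$.
By \eqref{sharp2} and \eqref{G}, the integral of the right side is at most $4\eps+o(1)$.
Lemma~\ref{first} now gives
\[
\int_\T|\Tr E_3|\,dm\le24\pi k\,\|h\|_{L^1}+\big(4\eps+o(1)\big)\|h\|_{L^\infty}.
\]

Finally, as $r\to1$, the Poisson integrals of $\Psi$ and $\phi$ converge boundedly and strongly almost everywhere, and those of $\Psi-\phi$ converge in $L^1(\T,\Sc_1)$.
From $\Psi^n-\phi^n=\sum_j\Psi^j(\Psi-\phi)\phi^{n-1-j}$ and dominated convergence, we see that $\int\zeta\Tr(E_1-E_2+E_3)\,dm\to\Delta_U(f;\Psi,\phi)$.
Adding the three estimates proves the lemma.
\end{proof}

We can now prove the two theorems.

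\begin{proof}[Proof of Theorem~\ref{est}]
By \eqref{ell}, $\ell_{rT,R}(h)\to\ell_{T,R}(h)$ as $r\to1$.
Also $\sigma_k([rT,R])\le\sigma_k(F)$ for $0<r<1$.
So we may assume $\|T\|<1$.
Choose $f\in\Pc$ with $\partial_wf=h$, take $\Psi_\pm$ from Lemma~\ref{lift}, and put
\[
\phi_\pm=\big(1+2(uu^*)^\sharp\big)^{-1}\,\Psi_\pm\,\big(1+2(vv^*)^\sharp\big)^{-1}.
\]

By (i) and (iii) of Lemma~\ref{lift}, Lemma~\ref{end} applies to $U$, $\Kc_+$ and $\Psi_+$, with $A=2Uvv^*U^*$, $B=2uu^*$ and $\eps=2\sigma_k(F)$.
The resulting contraction is $\phi_+$.
By (i) and (iv), it also applies to $U^*$, $\Kc_-$ and $\Psi_-^*$, with $A=2U^*uu^*U$, $B=2vv^*$ and the same $\eps$.
The resulting contraction is $\phi_-^*$.
Using \eqref{conj} in the second case, we get
\begin{equation}\label{ends}
|\Delta_U(f;\Psi_\pm,\phi_\pm)|\le24\pi k\,\|h\|_{L^1}+16\,\sigma_k(F)\,\|h\|_{L^\infty}.
\end{equation}

By Lemma~\ref{lift}(i), $\sigma_k\big(\phi_+(\zeta)-\phi_-(\zeta)\big)\le\sigma_k\big(F^\sharp(\zeta)\big)$ almost everywhere.
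Applying Lemma~\ref{first} for each $\zeta$ and then \eqref{sharp2}, we get
\begin{equation}\label{mid}
|\Delta_U(f;\phi_+,\phi_-)|\le4\pi k\,\|h\|_{L^1}+\sigma_k(F)\,\|h\|_{L^\infty}.
\end{equation}
By Lemma~\ref{lift}(ii),
\[
\ell_{T,R}(h)=\Delta_U(f;\Psi_+,\phi_+)+\Delta_U(f;\phi_+,\phi_-)-\Delta_U(f;\Psi_-,\phi_-).
\]
The theorem follows from \eqref{ends} and \eqref{mid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Embed $\Pc$ diagonally in $L^1(\T^2)\oplus C(\T^2)$.
For each $k$, Theorem~\ref{est} and the Hahn--Banach theorem give a decomposition
\[
\ell_{T,R}=\ell_{\eta_k'}+\ell_k'',\qquad\|\eta_k'\|_{L^\infty}\le52\pi k,\qquad\|\ell_k''\|\le33\,\sigma_k(F).
\]
Since $\sigma_k(F)\to0$, the functional $\ell_{T,R}$ lies in the closure of $\Ac$.
By Lemma~\ref{ac}, it lies in $\Ac$.
So each $\ell_k''$ lies in $\Ac$, and by the same lemma it has a density $\eta_k''$ with $\|\eta_k''\|_{L^1}\le34\,\sigma_k(F)$.
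By Lemma~\ref{alg}, $\eta=\eta_k'+\eta_k''$ satisfies \eqref{tf}.
\end{proof}

\begin{remark}
We have not optimized the constants.
Since $\ell_{T,R}(1)=\Tr F$, the best constant in \eqref{bound} is at least $1$; we do not know its value.
The proof is specific to two operators, and we make no claim about three or more almost commuting contractions.
\end{remark}

\section{Properties of principal functions}\label{sec4}

We first show that integrability is the only restriction on a principal function.

\begin{thm}\label{conv}
Let $\eta\in L^1(\T^2)$ and $\delta>0$.
There are contractions $T$ and $R$ such that $\|[T,R]\|_1\le\|\eta\|_{L^1}+\delta$ and $\eta$ is a principal function of $(T,R)$.
\end{thm}

\begin{proof}
Let $S$ be the unilateral shift of multiplicity one.
Fix $a$ and $b$ in the open disc, $\theta\in\T$ and $\kappa>0$.
For large $N$, put $t=(\kappa/N)^{1/2}$ and consider the contractions
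\[
T=(a+tS^*)\otimes1_N,\qquad R=(b+t\theta S)\otimes1_N.
\]
Then $\|[T,R]\|_1=\kappa$ and $\ell_{T,R}(1)=\kappa\theta$.
Since $\|[S^{*j+1},S^{n+1}]\|_1\le(j+1)(n+1)$, Lemma~\ref{alg} gives
\[
\big|\ell_{T,R}\big((z-a)^j(w-b)^n\big)\big|\le\kappa\,t^{j+n}.
\]
By Cauchy's estimates, as $N\to\infty$ the functional $\ell_{T,R}$ converges in $\Pc^*$ to $h\mapsto\kappa\theta\,h(a,b)$.

Point evaluations depend continuously, in the norm of $\Pc^*$, on the point of the open bidisc.
Hence $\ell_\eta^{(r)}$ is a norm limit of linear combinations of them whose coefficients have total modulus at most $\|\eta\|_{L^1}$.
Also $\ell_\eta^{(r)}\to\ell_\eta$.
Taking finite direct sums, we find contractions $T_1$ and $R_1$ with
\[
\|[T_1,R_1]\|_1\le\|\eta\|_{L^1},\qquad\|\ell_\eta-\ell_{T_1,R_1}\|<\delta/2.
\]
By Theorem~\ref{mt} and Lemma~\ref{ac}, the difference has a density of norm less than $\delta/2$.
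Repeat the construction with this density and the tolerance $\delta/4$, and continue in this way.
The direct sum of the resulting pairs $(T_n,R_n)$ has the required properties.
\end{proof}

The next result extends the exponential representation of Pincus's determining function to contractions.

\begin{prop}\label{det}
Assume Hypotheses~\ref{hyp}, and let $\eta$ be a principal function of $(T,R)$.
Then, for $|z|>1$ and $|w|>1$,
\[
\det\big((T-z)(R-w)(T-z)^{-1}(R-w)^{-1}\big)=\exp\int_{\T^2}\frac{\eta(\zeta,\omega)}{(\zeta-z)(\omega-w)}\,dm_2(\zeta,\omega).
\]
\end{prop}

\begin{proof}
Let $A=\log(1-T/z)$ and $B=\log(1-R/w)$, defined by their power series.
Since $\|[T^j,R^n]\|_1\le jn\|F\|_1$, the series for $[A,B]$ converges in $\Sc_1$.
By \eqref{tf}, $\Tr[A,B]$ is the integral in the statement.
It remains to apply the Pincus--Helton--Howe identity \cite{HH}, which says that $\det(e^Ae^Be^{-A}e^{-B})=\exp\Tr[A,B]$ whenever $A$ and $B$ are bounded and $[A,B]\in\Sc_1$.
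\end{proof}

We finish with a Dixmier trace $\Tr_\omega$ on the ideal $\Lc^{(1,\infty)}$, defined as in \cite[Section 2]{DS}.
Here the linearization phenomenon of \cite{DS} makes the proof short.
As with spectral shift measures, absolute continuity is lost.

\begin{prop}\label{dix}
Let $T$ and $R$ be contractions with $F=[T,R]\in\Lc^{(1,\infty)}$.
There is a measure $\nu$ on $\T^2$ such that $\|\nu\|\le\Tr_\omega(|F|)$ and
\[
\Tr_\omega\big[p(T,R),q(T,R)\big]=\int_{\T^2}\{p,q\}\,d\nu,\qquad(p,q\in\Pc).
\]
For every $(a,b)\in\T^2$ there is a pair for which $\nu$ can be taken to be the point mass at $(a,b)$ and cannot be taken absolutely continuous.
\end{prop}

\begin{proof}
The trace $\Tr_\omega$ is positive and vanishes on finite rank operators.
Hence $|\Tr_\omega(YF)|\le\|Y\|_{\rm ess}\Tr_\omega(|F|)$ for every bounded $Y$.
Since $T$ and $R$ commute modulo compact operators, \eqref{ell} then shows that the functional of Lemma~\ref{alg} is $\ell(h)=\Tr_\omega\big(h(T,R)F\big)$.
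And\^o's inequality \cite{Ando}, applied in the Calkin algebra, gives $\|h(T,R)\|_{\rm ess}\le\|h\|_{L^\infty(\T^2)}$.
The Hahn--Banach and Riesz theorems now produce $\nu$.

For the example, put $t_n=n^{-1/2}$ and
\[
T=\bigoplus_{n\ge1}\big((1-t_n)a+t_nS^*\big),\qquad R=\bigoplus_{n\ge1}\big((1-t_n)b+t_nS\big).
\]
Then $F=\bigoplus_nn^{-1}(1-SS^*)$, so $\Tr_\omega(F)=1$.
The operators $(T-a)F$ and $(R-b)F$ are trace class, so $\ell(h)=h(a,b)$.
The polynomials $h_n=\big((1+\bar az)/2\big)^n$ are bounded by $1$ and tend to zero almost everywhere on $\T^2$, while $\ell(h_n)=1$.
Thus $\ell$ has no integrable density.
\end{proof}

\end{document}
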